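\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts,enumerate,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
We decide in which dimensions the isotropic harmonic oscillator admits a nonzero short-range, $2\pi$-periodic in time perturbation that leaves every motion $2\pi$-periodic. In one degree of freedom, holomorphic discs attached to a totally real plane in $\C^2$ yield a family of such perturbations parametrized by a function of two variables, and every rapidly decreasing infinitesimal deformation is tangent to this family. In two or more degrees of freedom there is no such perturbation, of any size.
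\end{abstract}

\title{Holomorphic discs and time-periodic isochronous potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Mechanical systems whose motions are all periodic are exceptional, and one would like to know how many there are. Bertrand's theorem \cite{Be,OR1} says that among time-independent central forces only the Kepler and Hooke laws close all orbits near the circular ones. On the line the picture is quite different. The following classical result shows that isochronous wells depend on a function of one variable; see \cite{Ur,BM,GZ}.

\begin{theo}\label{thm0}
Let $V$ be a smooth proper function on $\R$ with $V(0)=0$, $V''(0)>0$ and $xV'(x)>0$ for $x\neq0$. The nonconstant solutions of $\ddot x+V'(x)=0$ all have minimal period $2\pi$ if and only if, for each $E>0$, the interval $\{V\le E\}$ has length $2\sqrt{2E}$.
\end{theo}

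We study the same question when the potential depends periodically on time. Consider
\begin{equation}\label{newton}
\ddot x+x+\nabla_xW(t,x)=0,\qquad x\in\R^n,\qquad W(t+2\pi,x)=W(t,x).
\end{equation}
We call $W$ \emph{isochronous} if every solution of (\ref{newton}) is $2\pi$-periodic. Write $\br{x}=(1+|x|^2)^{1/2}$. We call $W$ \emph{short-range} if it is of class $\mathcal C^2$ and there are $\rho>1$ and $C>0$ such that
\begin{equation}\label{short}
|\partial_x^\alpha W(t,x)|\le C\br{x}^{-\rho-|\alpha|},\qquad|\alpha|\le2 .
\end{equation}
Does the flexibility of Theorem \ref{thm0} persist for (\ref{newton}) when $n=1$? Does a rigidity like Bertrand's hold when $n\ge2$?

\bigskip

The classical arguments give no information here, because they express the period as a quadrature by means of the energy and the angular momentum. The classification of rational isochronous potentials in \cite{CV} rests on the same formula. Periodic forcing of isochronous wells is studied in \cite{OR2}, with the opposite aim of making all solutions unbounded. Some time-dependent isochronous equations can be obtained from autonomous ones by a change of time and a time-dependent affine change of $x$. Their total potentials have the form
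\begin{equation}\label{LL}
V(t,x)=\frac1{\lambda(t)^{2}}\,V_0\Big(\frac{x-a(t)}{\lambda(t)}\Big)+(\text{polynomial of degree at most 2 in }x)
\end{equation}
(see \cite{LL}). These are the only earlier examples on the whole line that we know of.

A closer model is the theory of Zoll metrics. Funk \cite{Fu} found that an infinitesimal conformal deformation of the round $2$-sphere preserving closed geodesics of length $2\pi$ has to be odd. Guillemin \cite{Gu} proved with the Nash--Moser theorem that every odd function occurs. Our first result is the corresponding statement for Newton's equation.

\begin{theo}\label{thmA}
Let $n=1$. Let $U(t,x)$ be smooth, $2\pi$-periodic in $t$, and rapidly decreasing in $x$ together with all its derivatives. The following are equivalent.
\begin{enumerate}[i)]
\item There is a family $W_\varepsilon$, $|\varepsilon|<\varepsilon_0$, of short-range isochronous potentials, smooth in $(\varepsilon,t,x)$, with $W_0=0$ and $\partial_\varepsilon W_\varepsilon|_{\varepsilon=0}=U$.
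\item $U(t+\pi,-x)=-U(t,x)$ for all $t$ and $x$.
\end{enumerate}
\end{theo}

Theorem \ref{thmA} comes from a construction with an explicit range of validity. Let $\mathscr G$ be the space of real functions $G\in\mathcal C^\infty(\R^2)$ such that $\partial^\alpha G(w)=O(\br w^{-1-|\alpha|})$ for every $\alpha$. Let $\kappa(G)$ be the supremum over $\R^2$ of the operator norm of the Hessian $D^2G$.

\begin{theo}\label{thmB}
Let $n=1$. There is an injective map $G\mapsto W_G$ from $\{G\in\mathscr G\ |\ \kappa(G)<1\}$ to the set of smooth isochronous potentials, sending $0$ to $0$. All derivatives of $W_G$ are $O(\br x^{-1})$. If $G$ is supported in $\{|w|\le r\}$, then $W_G(t,x)=0$ for $|x|\ge r$.
\end{theo}

\noindent The potential $W_G$ is computed by a convergent Picard iteration. In general $\frac12x^2+W_G$ is not of the form (\ref{LL}); see Remark \ref{super}. We do not prove that all isochronous potentials are obtained in this way.

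\bigskip

In higher dimension, condition $ii)$ of Theorem \ref{thmA} still provides an infinite-dimensional space of infinitesimal deformations. No nonzero one can be integrated among short-range potentials. In fact the rigidity is global.

\begin{theo}\label{thmC}
Let $n\ge2$ and let $W$ be short-range. Assume one of the following:
\begin{enumerate}[i)]
\item every solution of (\ref{newton}) with $|x(0)|+|\dot x(0)|$ sufficiently large is $2\pi$-periodic;
\item every solution of (\ref{newton}) has a period which is an integer multiple of $2\pi$.
\end{enumerate}
Then $W\equiv0$.
\end{theo}

\noindent No symmetry, smallness or analyticity is required. For $W=W(t,|x|)$ this is a Bertrand theorem for time-periodic central forces that are short-range perturbations of Hooke's law. Some decay is necessary: for a compactly supported $G$ as in Theorem \ref{thmB}, the potential $\sum_jW_G(t,x_j)$ is isochronous and bounded with all its derivatives. We leave open the range $0<\rho\le1$ in (\ref{short}). A related contrast between low and high dimension is known for Zoll metrics on spheres, where Kiyohara \cite{Ki} found a second order obstruction in dimension at least three.

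\bigskip

The use of holomorphic discs attached to a totally real surface to produce closed trajectories is due to LeBrun and Mason \cite{LM1,LM2}. They obtain Zoll projective structures, whose geodesic equations are cubic in the velocity, and they single out the Riemannian ones by a Lagrangian condition. We use a Lagrangian condition for a different holomorphic form, and its effect is to remove the velocity from the equation. Recovering a Hamiltonian from a nonlinear Riemann--Hilbert problem through Liouville's theorem is a standard device for the dispersionless KP equation \cite{TT,MS}; Proposition \ref{propkey} is an adaptation of it. The proof of Theorem \ref{thmC} starts from the fact, familiar in inverse scattering \cite{No}, that fast trajectories measure the X-ray transform of the potential. Here this determines only half of $W$. The other half is detected by the next term of the expansion and a degree argument.

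\bigskip

Section 1 explains how a family of attached discs produces an isochronous potential. Section 2 treats the unperturbed oscillator and the linearized problem. The discs are constructed in Section 3, and Theorems \ref{thmB} and \ref{thmA} are deduced in Section 4. Section 5, which is independent of the others, contains the proof of Theorem \ref{thmC}.

\section{Attached discs and Newton's equation}

In Sections 1 to 4 we have $n=1$.

\subsection{Totally real Lagrangian graphs}
The flow of the harmonic oscillator is the rotation
$$R_t(x,\xi)=(x\cos t+\xi\sin t,\,-x\sin t+\xi\cos t),$$
which we extend $\C$-linearly to $\C^2$. Let $(q,p)$ be the coordinates of $\C^2$ and let $\Omega=dp\wedge dq$. For $G\in\mathscr G$ put
$$G_t=G\circ R_{-t},\qquad v_t=(\partial_2G_t,-\partial_1G_t),\qquad N_G=\{w+iv_0(w)\ |\ w\in\R^2\}.$$
Then $v_t=R_t\circ v_0\circ R_{-t}$, so that
\begin{equation}\label{Nt}
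R_tN_G=\{w+iv_t(w)\ |\ w\in\R^2\}.
\end{equation}
The map $v_t$ is $\kappa(G)$-Lipschitz. Since $\partial_tG_t=(w_1\partial_2-w_2\partial_1)G_t$, we also have
\begin{equation}\label{symbol}
|\partial_t^j\partial_w^\alpha v_t(w)|\le C_{j,\alpha}\br w^{-2-|\alpha|}\qquad\text{for all } j,\alpha.
\end{equation}
The matrix $Dv_0$ has trace zero and determinant $\det D^2G$. In the parameter $w$ we therefore get
\begin{equation}\label{mu}
\Omega|_{N_G}=\det(I+iDv_0)\,dw_2\wedge dw_1=(1-\det D^2G)\,dw_2\wedge dw_1=:\mu .
\end{equation}
Thus $N_G$ is Lagrangian for $\Im m\,\Omega$. If $\kappa(G)<1$, then $\mu$ is an area form on $\R^2$ and $N_G$ is totally real.

\subsection{Normalized families of discs}
Our discs are parametrized by the upper half-plane $\Pi$ and are pinned down by their behavior at the boundary point $\infty$.

\begin{defi}
A smooth function $F(t,x,\xi)$ on $\R^2\times\overline\Pi$ is \emph{negligible} if it is holomorphic in $\xi\in\Pi$ and if, for each $(t,x)$, $F$ and all its derivatives tend to $0$ as $\xi\to\infty$ in $\overline\Pi$.
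\end{defi}

Negligible functions are stable under sums, products, derivatives and multiplication by smooth functions of $(t,x)$. A negligible function that is real for real $\xi$ is zero, by Schwarz reflection and Liouville's theorem.

\begin{defi}\label{defnorm}
Let $W(t,x)$ be real, smooth and $2\pi$-periodic in $t$, with $\partial_xW$ bounded. A \emph{normalized family of discs attached to $N_G$, with potential $W$}, is a map
$$Z(t,x,\xi)=R_{-t}\big((x,\xi)+f(t,x,\xi)\big),\qquad f=(f_1,f_2):\R^2\times\overline\Pi\to\C^2,$$
such that
\begin{enumerate}[i)]
\item $f$ is $2\pi$-periodic in $t$ and bounded on $\R^3$;
\item $f_1$, $f_2$ and $\xi f_2-W$ are negligible;
\item $Z(t,x,\xi)\in N_G$ for real $\xi$.
\end{enumerate}
\end{defi}

\begin{prop}\label{propkey}
Assume that $\kappa(G)<1$ and that $Z$ is such a family. Then $Z(t,x(t),\dot x(t))$ is constant along each solution of (\ref{newton}), and $Z(t,\cdot,\cdot):\R^2\to N_G$ is a diffeomorphism for each $t$. In particular $W$ is isochronous.
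\end{prop}

\begin{proof}
Put $X=x+f_1$, $P=\xi+f_2$ and $h=\frac12(\xi^2+x^2)+W(t,x)$. The function
$$e=\tfrac12(X^2+P^2)-h=xf_1+(\xi f_2-W)+\tfrac12(f_1^2+f_2^2)$$
is negligible. We now restrict to $(t,x,\xi)\in\R^3$. From $Z=(X\cos t-P\sin t,\,X\sin t+P\cos t)$ we compute
$$Z^*\Omega=dP\wedge dX-(X\,dX+P\,dP)\wedge dt .$$
With $\omega=d\xi\wedge dx-dh\wedge dt$, this gives
$$Z^*\Omega-\omega=df_2\wedge dx+d\xi\wedge df_1+df_2\wedge df_1-de\wedge dt .$$
The three coefficients of the right-hand side are restrictions of negligible functions. The left-hand side is real by (\ref{mu}). Hence both sides vanish, and the map $w=\Re e\,Z:\R^3\to\R^2$ satisfies
\begin{equation}\label{pull}
w^*\mu=\omega .
\end{equation}

The form $\omega$ has rank two everywhere, and its kernel is spanned by
$$\mathcal X=\partial_t+\xi\,\partial_x-(x+\partial_xW)\,\partial_\xi .$$
So (\ref{pull}) shows that $w$ is a submersion with $\ker dw=\ker\omega$. Therefore $w$ and $Z=w+iv_0(w)$ are constant along solutions. Solutions exist for all times because $\partial_xW$ is bounded.

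For fixed $t$, (\ref{pull}) says that $w(t,\cdot,\cdot)$ pulls $\mu$ back to $d\xi\wedge dx$, so it is a local diffeomorphism. It is at bounded distance from $R_{-t}$, hence proper. It is thus a covering of $\R^2$, and so a diffeomorphism. Finally, $w$ is $2\pi$-periodic in $t$, which gives
$$w(t,x(t+2\pi),\dot x(t+2\pi))=w(t,x(t),\dot x(t))$$
for every solution. By injectivity the solution is $2\pi$-periodic.
\end{proof}

\section{The model situation: the harmonic oscillator}

For $G=0$ the surface $N_G$ is $\R^2$, and $Z=R_{-t}(x,\xi)$ is a normalized family with potential $0$. Its discs are halves of complexified real lines. With $\theta_t=(\cos t,\sin t)$, the disc of parameter $(t,x)$ is bounded by the line $\{w\cdot\theta_t=x\}$. This line consists of the initial data of the harmonic motions that are at $x$ at time $t$. The linearized problem is accordingly governed by the Radon transform and its dual.

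In this section $U$ is smooth, $2\pi$-periodic in $t$, and rapidly decreasing in $x$ with all its derivatives. We write $\widehat U(t,k)=\int U(t,x)e^{-ikx}dx$. We say that $U$ is \emph{odd} if $U(t+\pi,-x)=-U(t,x)$, or equivalently if $\widehat U(t+\pi,-k)=-\widehat U(t,k)$.

\subsection{Infinitesimal deformations}

\begin{prop}\label{propnec}
Let $W_\varepsilon$ be a smooth family of isochronous potentials with $W_0=0$ and $\partial_\varepsilon W_\varepsilon|_{\varepsilon=0}=U$. Then $U$ is odd.
\end{prop}

\begin{proof}
Let $x_\varepsilon$ be the solution with initial data $w\in\R^2$ at $t=0$. The function $y=\partial_\varepsilon x_\varepsilon|_{\varepsilon=0}$ is a $2\pi$-periodic solution of $\ddot y+y=-\partial_xU(t,w\cdot\theta_t)$. The right-hand side is therefore orthogonal to $\cos t$ and $\sin t$. This means that
$$\overline U(w)=\int_0^{2\pi}U(t,w\cdot\theta_t)\,dt$$
has zero gradient. On the other hand,
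$$\overline U(w)=\frac1{2\pi}\int_0^{2\pi}\!\!\int_0^\infty\frac{\widehat U(t,k)+\widehat U(t+\pi,-k)}{k}\,e^{ik\theta_t\cdot w}\,k\,dk\,dt$$
is the Fourier transform of an integrable function on $\R^2$, written in polar coordinates. Being constant, it is zero, and so is that function.
\end{proof}

\subsection{Parametrization}
For $G\in\mathscr G$ define
$$\mathcal RG(t,x)=\frac1\pi\int_\R\partial_1G_t(x,\xi)\,d\xi .$$

\begin{prop}\label{propradon}
If $U$ is odd, there is $G\in\mathscr G$ with $\mathcal RG=U$.
\end{prop}

\begin{proof}
Since $U$ is odd, the formula
$$\psi(k\theta_t)=\frac{\pi\,\widehat U(t,k)}{ik},\qquad k\in\R\setminus\{0\},$$
defines a smooth function on $\R^2\setminus\{0\}$. It satisfies $\psi(-\zeta)=\overline{\psi(\zeta)}$, and $\partial^\alpha\psi(\zeta)=O(|\zeta|^{-1-|\alpha|}\br\zeta^{-m})$ for all $\alpha$ and $m$. Choose a real $\chi\in\mathcal C_c^\infty(0,\infty)$ with $\sum_{j\in\Z}\chi(2^{-j}k)=1$ for $k>0$. Let $G^j$ be the real Schwartz function whose Fourier transform is $\chi(2^{-j}|\zeta|)\psi(\zeta)$. Integration by parts gives
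$$|\partial^\alpha G^j(w)|\le C_{\alpha,m}\,2^{j(1+|\alpha|)}\br{2^j}^{-m}\br{2^jw}^{-m},$$
and hence $\sum_j|\partial^\alpha G^j(w)|\le C_\alpha\br w^{-1-|\alpha|}$. So $G=\sum_jG^j$ belongs to $\mathscr G$, and $\mathcal RG=\sum_j\mathcal RG^j$ by dominated convergence. The Fourier transform of $\mathcal RG^j$ in $x$ is
$$\frac{ik}\pi\,\widehat{G^j}(k\theta_t)=\chi(2^{-j}|k|)\,\widehat U(t,k).$$
Summing over $j$ gives $\mathcal RG=U$.
\end{proof}

\section{Discs attached to a perturbation of $\R^2$}

Fix $G\in\mathscr G$ with $\kappa=\kappa(G)<1$. We construct a normalized family attached to $N_{\varepsilon G}$ for each $\varepsilon\in[-1,1]$. Constants may depend on $G$ and on the order of differentiation, but not on the other parameters. The norm of $L^2(\R)$ is written $\|\cdot\|$, and $H^k=H^k(\R)$ is the usual Sobolev space.

\subsection{Bishop's equation on the line}
For $g\in L^2(\R)$ and $\xi\in\Pi$, let
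$$\mathcal Kg(\xi)=\frac1\pi\int_\R\frac{g(\eta)}{\eta-\xi}\,d\eta=\frac i\pi\int_0^\infty\widehat g(k)e^{ik\xi}\,dk .$$
If $g$ is real, the boundary value of $\mathcal Kg$ is $Tg+ig$, where $T$ is the Fourier multiplier $i\,\mathrm{sgn}\,k$. The operator $T$ preserves real functions, commutes with translations, and is an isometry of $L^2$. In view of (\ref{Nt}), attaching a disc amounts to solving an equation of Bishop's type \cite{Bi} for $u:\R\to\R^2$:
\begin{equation}\label{bishop}
u=T\big[\varepsilon v_t(\gamma+u)\big],\qquad\gamma(\xi)=(x,s+\xi).
\end{equation}
The auxiliary parameter $s\in\R$ only translates the solution. It will give the regularity in $\xi$.

\begin{prop}\label{propbishop}
Equation (\ref{bishop}) has a unique solution $u\in L^2(\R,\R^2)$. The map $(\varepsilon,t,x,s)\mapsto u$ is smooth with values in $H^1$, and each of its derivatives satisfies
\begin{equation}\label{estu}
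\|\partial^\beta u\|_{H^1}\le C_\beta\br x^{-3/2}.
\end{equation}
If $\partial^\beta$ involves only $t$, $x$ and $s$, the bound improves to $C_\beta|\varepsilon|\br x^{-3/2}$.
\end{prop}

\begin{proof}
By (\ref{symbol}) we have $\|v_t(\gamma)\|\le C\br x^{-3/2}$. The right-hand side of (\ref{bishop}) is thus a $\kappa$-contraction of $L^2$, and its fixed point satisfies $\|u\|\le C\br x^{-3/2}$.

For $|\delta|\le1$ put $u^\delta=u(\cdot+\delta)$. It solves (\ref{bishop}) with $s+\delta$ in place of $s$, so
$$\|u^\delta-u\|\le\kappa\|u^\delta-u\|+\|v_t(\gamma+(0,\delta)+u)-v_t(\gamma+u)\| .$$
Since $D^2v_t$ is bounded, $|Dv_t|\le C(\br\gamma^{-3}+|u|)$ on the segment from $\gamma+u$ to $\gamma+(0,\delta)+u$. It follows that $\|u^\delta-u\|\le C|\delta|\br x^{-3/2}$. This proves (\ref{estu}) for $\beta=0$. In particular $u$ is uniformly bounded, and $\br{\gamma+u}$ is comparable to $\br\gamma$.

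The space $H^1$ is a Banach algebra of bounded functions. By (\ref{symbol}) and Taylor's formula, the map
$$(\varepsilon,t,x,s,u)\mapsto u-T[\varepsilon v_t(\gamma+u)]$$
is smooth from $\R^4\times H^1$ to $H^1$. At the solution, its differential in $u$ is $I-TB$, where $B$ is multiplication by the matrix $\varepsilon Dv_t(\gamma+u)$. This matrix is bounded by $\kappa$, and its $\xi$-derivative is uniformly bounded in $L^2$. Fix $\kappa_1\in(\kappa,1)$. From $\|\varphi\|_\infty^2\le2\|\varphi\|\|\varphi'\|$ we get
$$\|B\varphi\|\le\kappa\|\varphi\|,\qquad\|(B\varphi)'\|\le\kappa\|\varphi'\|+C\|\varphi\|_\infty\le\kappa_1\|\varphi'\|+C_1\|\varphi\| .$$
So $TB$ has norm at most $\kappa_1$ for the equivalent norm $\|\varphi'\|+\frac{C_1}{\kappa_1-\kappa}\|\varphi\|$, and $I-TB$ has a uniformly bounded inverse on $H^1$. The implicit function theorem, together with uniqueness in $L^2$, gives smooth dependence on the parameters.

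Now differentiate (\ref{bishop}). Then $(I-TB)\partial^\beta u$ is $T$ applied to a finite sum. Each term is a derivative of $\varepsilon v_t$ evaluated at $\gamma+u$, multiplied by a polynomial in lower order derivatives of $u$. By (\ref{symbol}) the first factor has $H^1$-norm $O(\br x^{-3/2})$, and (\ref{estu}) follows by induction. The last assertion follows by integrating in $\varepsilon$, because $u=0$ for $\varepsilon=0$.
\end{proof}

\subsection{The family and its potential}
From now on $s=0$, and we view $u$ as a function of $(\varepsilon,t,x,\xi)$. Derivatives in $s$ are derivatives in $\xi$, so this function is smooth and all its derivatives are bounded. It is $2\pi$-periodic in $t$ by uniqueness. Put
$$g=(g_1,g_2)=\varepsilon v_t\big((x,\xi)+u\big),\qquad f=\mathcal Kg,$$
where $\mathcal K$ acts in the variable $\xi$, and define
\begin{equation}\label{defW}
W_{\varepsilon G}(t,x)=-\frac1\pi\int_\R g_2\,d\xi=\frac\varepsilon\pi\int_\R\partial_1G_t\big((x,\xi)+u\big)\,d\xi .
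\end{equation}
These objects depend only on the product $\varepsilon G$.

\begin{theo}\label{thmdiscs}
The function $W_{\varepsilon G}$ is smooth in $(\varepsilon,t,x)$ and all its derivatives are $O(\br x^{-1})$. The map $Z=R_{-t}((x,\xi)+f)$ is a normalized family of discs attached to $N_{\varepsilon G}$, with potential $W_{\varepsilon G}$. Moreover
\begin{equation}\label{rem}
\big|\partial_t^j\partial_x^l\big(W_{\varepsilon G}-\varepsilon\mathcal RG\big)\big|\le C_{j,l}\,\varepsilon^2\br x^{-4}\qquad\text{for all }j,l.
\end{equation}
\end{theo}

\begin{proof}
By (\ref{symbol}), all derivatives of $g$ are $O(\br{(x,\xi)}^{-2})$. This gives the first assertion. It also shows that $g$ and $\xi g$ are smooth functions of $(t,x)$ with values in $H^k$, for every $k$. By the Fourier formula for $\mathcal K$ and the Riemann--Lebesgue lemma, $\mathcal Kg$ and $\mathcal K(\xi g)$ are negligible. The identity $\frac{\xi}{\eta-\xi}=-1+\frac{\eta}{\eta-\xi}$ yields
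$$\xi f_2=W_{\varepsilon G}+\mathcal K(\xi g_2),$$
so condition $ii)$ of Definition \ref{defnorm} holds. For real $\xi$ we have $f=Tg+ig=u+ig$. This gives condition $i)$, and also
$$(x,\xi)+f=(x,\xi)+u+i\varepsilon v_t\big((x,\xi)+u\big)\in R_tN_{\varepsilon G},$$
which is condition $iii)$.

For (\ref{rem}), write
$$W_{\varepsilon G}-\varepsilon\mathcal RG=\frac\varepsilon\pi\int_0^1\!\!\int_\R\nabla\partial_1G_t\big((x,\xi)+\tau u\big)\cdot u\;d\xi\,d\tau .$$
After any number of differentiations in $t$ and $x$, the integrand is bounded by a sum of terms $C\br{(x,\xi)}^{-3}|\partial^\beta u|$. The two factors have $L^2$-norms $O(\br x^{-5/2})$ and $O(|\varepsilon|\br x^{-3/2})$, and the Cauchy--Schwarz inequality concludes.
\end{proof}

\section{Isochronous deformations in one degree of freedom}

\subsection{Proof of Theorem \ref{thmB}}
Take $\varepsilon=1$ in (\ref{defW}). By Theorem \ref{thmdiscs} and Proposition \ref{propkey}, $W_G$ is isochronous and has the stated decay. If $G$ is supported in $\{|w|\le r\}$ and $|x|\ge r$, then $v_t(\gamma)=0$. So $u=0$ and $W_G(t,x)=0$. In the same way $G=0$ gives $W_G=0$.

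It remains to prove injectivity. Suppose that $W_G=W_{\tilde G}=W$, and let $Z$ and $\tilde Z$ be the two families. Let $F$ be a component of $Z-\tilde Z=R_{-t}(f-\tilde f)$. It is negligible, and $\mathcal XF=0$ on $\R^3$ by Proposition \ref{propkey}. The map $x\mapsto F(0,x,\cdot)$ is continuous into $H^1$ and tends to $0$ at infinity. Hence $F(0,x,\xi)\to0$ as $(x,\xi)\to\infty$ in $\R^2$.

Assume that $F\not\equiv0$. Then $|F|$ attains its positive maximum over $\R^3$ along a whole trajectory $(t,x(t),\dot x(t))$. For each $t$, the holomorphic function $F(t,x(t),\cdot)$ tends to $0$ at infinity. It is therefore nonconstant, and its maximum modulus on $\overline\Pi$ is attained at the boundary point $\dot x(t)$. Let $a$ be a branch of $\arg F$ near the trajectory. By Hopf's lemma for $\log|F|$ and the Cauchy--Riemann equations,
$$\eta(t)=\partial_\xi a(t,x(t),\dot x(t))$$
never vanishes. Differentiating $\mathcal Xa=0$ gives $\mathcal X\partial_\xi a=-\partial_xa$ and $\mathcal X\partial_xa=(1+\partial_x^2W)\partial_\xi a$. Thus $\eta$ solves the variational equation
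$$\ddot\eta+\big(1+\partial_x^2W(t,x(t))\big)\eta=0 .$$
All solutions of this equation are $2\pi$-periodic, since $W$ is isochronous. But $\eta(t)\int_0^t\eta^{-2}$ is a solution which is not periodic. This contradiction shows that $Z=\tilde Z$. By Proposition \ref{propkey} we get $N_G=N_{\tilde G}$, so $\nabla G=\nabla\tilde G$. Both functions vanish at infinity, hence $G=\tilde G$. \qed

\subsection{Proof of Theorem \ref{thmA}}
The implication $i)\Rightarrow ii)$ is Proposition \ref{propnec}. Conversely, let $U$ be odd. Proposition \ref{propradon} gives $G\in\mathscr G$ with $\mathcal RG=U$. Choose $\varepsilon_0>0$ with $\varepsilon_0\kappa(G)<1$, and apply Section 3 to $\varepsilon_0G$. The potentials $W_{\varepsilon G}$, $|\varepsilon|<\varepsilon_0$, form a smooth isochronous family. By (\ref{rem}) the family is tangent to $U$, and its members satisfy (\ref{short}) with $\rho=2$. \qed

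\begin{rem}\label{super}
The construction contains a superposition rule for isochronous wells. Let $G^0\neq0$ be radial and supported in the unit disc, with $\kappa(G^0)<1$. Then $W^0=W_{G^0}$ is independent of $t$, supported in $[-1,1]$, and nonzero by injectivity. Let $C_0$ bound the corresponding function $|u|$. Take points $c_1,\dots,c_m\in\R^2$ at mutual distances greater than $2$, and let $G=\sum_jG^0(\cdot-c_j)$. Then $\kappa(G)=\kappa(G^0)$. If at time $t$ the numbers $c_j\cdot\theta_t$ are more than $2+C_0$ apart, the curve $\gamma+u$ of one bump does not meet the supports of the others. Uniqueness in (\ref{bishop}) then gives
$$W_G(t,x)=\sum_jW^0(x-c_j\cdot\theta_t).$$
So the $m$ wells travel along prescribed harmonic motions, interact when they meet, and recover their shape afterwards.

For instance let $c_1=0$, $c_2=(L,L)$ and $c_3=(2L,5L)$ with $L$ large. The wells are centered at $0,L,2L$ when $t=0$, and at $0,L,5L$ when $t=\pi/2$. The supports of $\partial_x^3W_G$ at these two times are not affine images of each other. Hence $\frac12x^2+W_G$ is not of the form (\ref{LL}).
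\end{rem}

\section{Several degrees of freedom}

In this section $n\ge2$, $W$ satisfies (\ref{short}), and $\nabla=\nabla_x$. Since $\nabla W$ is bounded, a solution of (\ref{newton}) and the harmonic motion with the same initial data stay at uniformly bounded distance in phase space during a time $2\pi$.

\subsection{Reduction to fast motions}

\begin{lem}\label{lemred}
In Theorem \ref{thmC}, assumption $ii)$ implies assumption $i)$.
\end{lem}

\begin{proof}
Let $\Phi:\R^{2n}\to\R^{2n}$ be the time-$2\pi$ map and let $d=\Phi-\mathrm{id}$, which is bounded. The variational equation gives
$$\|Dd(w)\|\le C\int_0^{2\pi}\|D_x^2W(t,x(t))\|\,dt .$$
The right-hand side tends to $0$ as $|w|\to\infty$, because the time that $x(t)$ spends in any fixed ball tends to $0$.

By Montgomery's theorem \cite{Mo}, a homeomorphism of a connected manifold all of whose points are periodic has finite order. So $\Phi^m=\mathrm{id}$ for some $m\ge1$, and $\sum_{j<m}d(\Phi^jw)=0$. The points $\Phi^jw$ lie in a ball of fixed radius about $w$. On this ball $d$ is $\delta$-Lipschitz, with $\delta\to0$ as $|w|\to\infty$. Thus $|d(\Phi^{j+1}w)-d(\Phi^jw)|\le\delta|d(\Phi^jw)|$, and for large $|w|$ and $j<m$ we get
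$$|d(\Phi^jw)-d(w)|\le\big((1+\delta)^j-1\big)|d(w)|\le\tfrac12|d(w)| .$$
Summing over $j$ gives $d(w)=0$.
\end{proof}

We assume $i)$ from now on.

\subsection{Expansion of the action}
Fix $t_0\in\R$, $b\in\R^n$ and $\theta\in S^{n-1}$. For $A\ge1$ and $t\in I=[-\frac\pi2,\frac{3\pi}2]$ put
$$x_0(t)=b\cos t+A\theta\sin t,\qquad\phi(t)=\nabla W(t_0+t,x_0(t)).$$

\begin{lem}\label{lemaction}
As $A\to\infty$,
\begin{equation}\label{action}
\int_IW(t_0+t,x_0(t))\,dt=\frac12\iint_{\substack{s,t\in I\\ s<t}}\sin(t-s)\,\phi(t)\cdot\phi(s)\,ds\,dt+O(A^{-5}),
\end{equation}
and the double integral is $O(A^{-3})$.
\end{lem}

\begin{proof}
Assumption $i)$ is unaffected by a shift of time, so we may take $t_0=0$. Let $x$ be the solution of (\ref{newton}) with the same data as $x_0$ at $t=-\pi/2$. It is $2\pi$-periodic for large $A$. The difference $y=x-x_0$ satisfies
\begin{equation}\label{duhamel}
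y(t)=-\int_{-\pi/2}^t\sin(t-s)\,\nabla W(s,x(s))\,ds .
\end{equation}
Put $m(t)=\br{A\sin t}$. Since $y$ is bounded uniformly in $A$, we have $|\partial_x^\alpha W(t,\cdot)|\le Cm(t)^{-\rho-|\alpha|}$ on the segment $[x_0(t),x(t)]$, for $|\alpha|\le2$. Moreover
\begin{equation}\label{weights}
\int_Im^{-\rho}\,dt\le\frac CA,\qquad|\sin(t-s)|\le|\sin t|+|\sin s|\le\frac{2m(t)m(s)}A .
\end{equation}
These bounds show that the double integral in (\ref{action}) is $O(A^{-3})$. Inserted in (\ref{duhamel}), they give first $|y(t)|\le Cm(t)A^{-2}$, and then
\begin{equation}\label{yexp}
y(t)=-\int_{-\pi/2}^t\sin(t-s)\,\phi(s)\,ds+O\big(m(t)A^{-4}\big).
\end{equation}

Consider the action
$$S(x)=\int_I\Big(\tfrac12|\dot x|^2-\tfrac12|x|^2-W(t,x)\Big)dt .$$
The functions $x_0$ and $y$ are periodic, $\ddot x_0+x_0=0$ and $\ddot y+y=-\nabla W(t,x)$. Integration by parts therefore gives
$$S(x)=\int_I\Big(\tfrac12\,y\cdot\nabla W(t,x)-W(t,x)\Big)dt .$$
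We expand around $x_0$. The error in the integrand is $O(|y|^2m^{-\rho-2})=O(A^{-4}m^{-\rho})$, so
$$S(x)=-\int_IW(t,x_0)\,dt-\frac12\int_Iy\cdot\phi\,dt+O(A^{-5}).$$
With (\ref{yexp}) and (\ref{weights}) this becomes
\begin{equation}\label{Sexp}
S(x)=-\int_IW(t,x_0)\,dt+\frac12\iint_{s<t}\sin(t-s)\,\phi(t)\cdot\phi(s)\,ds\,dt+O(A^{-5}).
\end{equation}
In particular $S(x)\to0$ as $A\to\infty$. Periodic solutions are critical points of $S$ among $2\pi$-periodic curves, and $x$ depends in a $\mathcal C^1$ way on $A$. So $S(x)$ is constant for large $A$, and this constant is $0$. Now (\ref{Sexp}) is (\ref{action}).
\end{proof}

\subsection{Two conditions on lines}

\begin{lem}\label{lemodd}
We have $W(t+\pi,-x)=-W(t,x)$ for all $t$ and $x$.
\end{lem}

\begin{proof}
Put $E(x)=W(t_0,x)+W(t_0+\pi,-x)$ and $J=[-\frac\pi2,\frac\pi2]$. Multiply (\ref{action}) by $A$ and split $I$ into $J$ and $J+\pi$, noting that $x_0(t+\pi)=-x_0(t)$. Substitute $\sigma=At$ on $J$, where $m(t)\ge c\br\sigma$. By dominated convergence,
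$$\int_\R E(b+\sigma\theta)\,d\sigma=0$$
for all $b$ and $\theta$. The X-ray transform is injective on continuous functions that are $O(\br x^{-\rho})$, so $E=0$.

We recall the proof of this standard fact. Restrict $E$ to an affine $2$-plane. Averaging over the lines through a point gives $E*|x|^{-1}=0$ in that plane. A Schwartz function $\varphi$ on $\R^2$ whose Fourier transform vanishes near $0$ can be written $\varphi=|x|^{-1}*\psi$ with $\psi$ Schwartz. Since $|x|^{-1}*|\psi|=O(\br x^{-1})$ and $\rho>1$, Fubini's theorem gives $\int E\varphi=0$. So $\widehat E$ is supported at the origin. Then $E$ is a polynomial that tends to zero at infinity, and $E=0$.
\end{proof}

\begin{lem}\label{lemquad}
Let $g(\sigma)=\nabla W(t_0,b+\sigma\theta)$. Then
\begin{equation}\label{quad}
\iint_{\R^2}|\sigma-\tau|\,g(\sigma)\cdot g(\tau)\,d\sigma\,d\tau=0 .
\end{equation}
\end{lem}

\begin{proof}
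By Lemma \ref{lemodd}, the left-hand side of (\ref{action}) is exactly zero and $\phi(t+\pi)=\phi(t)$. In the double integral, the region where $s\in J$ and $t\in J+\pi$ contributes
$$-\iint_{J^2}\sin(t-s)\,\phi(t)\cdot\phi(s)\,ds\,dt,$$
which vanishes by antisymmetry. The two remaining triangles give equal contributions. Hence
$$\iint_{J^2}\sin|t-s|\;\phi(t)\cdot\phi(s)\,ds\,dt=O(A^{-5}).$$
Multiply by $A^3$ and substitute $\sigma=At$, $\tau=As$. The new integrand is bounded by the integrable function $C(|\sigma|+|\tau|)\br\sigma^{-\rho-1}\br\tau^{-\rho-1}$. It converges pointwise to the integrand of (\ref{quad}).
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
The quadratic form in (\ref{quad}) is indefinite, but it is negative definite on functions with zero integral. We show that through every point there is a line on which $g$ has zero integral.

Fix $t_0$ and $b$, and put
$$M(\theta)=\int_\R\nabla W(t_0,b+\sigma\theta)\,d\sigma,\qquad\theta\in S^{n-1}.$$
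The map $M$ is continuous and $M(-\theta)=M(\theta)$. Also $M(\theta)\cdot\theta=0$, since $W$ vanishes at infinity. If $M$ had no zero, $M/|M|$ would be a self-map of $S^{n-1}$ orthogonal to the identity at each point. It would then be homotopic to the identity and have degree $1$. This is impossible, because an even self-map of $S^{n-1}$, $n\ge2$, has even degree.

Choose $\theta$ with $M(\theta)=0$, and put $\Gamma(r)=\int_{-\infty}^rg=-\int_r^\infty g$. Since $|\sigma-\tau|$ is the measure of the set of $r$ between $\sigma$ and $\tau$, Fubini's theorem turns (\ref{quad}) into
$$0=2\int_\R\Big(\int_{-\infty}^rg\Big)\cdot\Big(\int_r^\infty g\Big)\,dr=-2\int_\R|\Gamma(r)|^2\,dr .$$
So $g\equiv0$, and in particular $\nabla W(t_0,b)=0$. As $t_0$ and $b$ are arbitrary and $W$ vanishes at infinity, $W\equiv0$. \qed

\end{document}
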